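# The full 2-class group of Dirichlet biquadratic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry, Koymans and Pagano determined the 4-rank of the class group of $\mathbb Q(i,\sqrt n)$ for almost all odd squarefree $n$. We determine the structure and the distribution of the entire 2-class group, for odd and even $n$. The main step is to find the joint distribution of the 2-class groups of $\mathbb Q(\sqrt n)$ and $\mathbb Q(\sqrt{-n})$. The method also proves a conjecture of Xu and Zhu.

## 1. Introduction

Let $n>1$ be squarefree and $K_n=\mathbb Q(i,\sqrt n)$. Let $\omega_1,\omega_3$ count the prime factors of $n$ that are $1$, respectively $3$, modulo $4$. Put $\varepsilon=1$ if $n$ is even and $\varepsilon=0$ otherwise. Write $\mathrm{Cl}_2$ and $\mathrm{Cl}_2^+$ for the 2-parts of the class group and the narrow class group, and put
$$X(d)=2\,\mathrm{Cl}_2^+(\mathbb Q(\sqrt d)),\qquad \eta_a=\prod_{j=1}^a(1-2^{-j}).$$

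### Previous results

Fouvry, Koymans and Pagano [FKP] proved that
$$\operatorname{rk}_4\mathrm{Cl}(K_n)=\omega_3-1\tag{1}$$
for all but $O(x(\log x)^{-1/8})$ odd squarefree $n\le x$. Koymans, Morgan and Smit [KMS, Theorem 1.1] obtained a density-one 4-rank formula over every quadratic base field. It gives (1) for almost all even $n$ too.

Smith [Sm] found the distribution of 2-class groups among all quadratic extensions of a number field not containing $i$. This covers $X(n)$ and $X(-n)$ separately. These two groups are correlated, and Fouvry and Klüners [FK2] found the joint distribution of their ranks.

For fixed $d_0>1$, Xu and Zhu [XZ] proved that the ranks of $X(-n)$ and $X(-d_0n)$ are asymptotically independent, and conjectured the same for the groups. They deduced the 8-rank distribution for $\mathbb Q(\sqrt{d_0},\sqrt{-n})$ when $\mathbb Q(\sqrt{d_0})$ has odd class number. The case $d_0=-1$ is excluded there.

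Koymans and Pagano [KP] list the distribution of $\mathrm{Cl}_2(K)$, for biquadratic $K\supset\mathbb Q(i)$, as an open problem. We solve it.

### New results

**Theorem A.** *The following holds for all but $O(x(\log x)^{-1/8})$ odd, and all but $o(x)$ even, squarefree $n\le x$. If $X(-n)\times X(n)\cong\prod_{j=1}^t\mathbb Z/2^{\lambda_j}$ with all $\lambda_j\geq1$, then*
$$\mathrm{Cl}_2(K_n)\cong(\mathbb Z/2)^{2\omega_1+\varepsilon-1}\times(\mathbb Z/4)^{\omega_3-1-t}\times\prod_{j=1}^t\mathbb Z/2^{\lambda_j+2}.$$

**Theorem B.** *Let $U,V$ be finite abelian 2-groups of ranks $a,b$. Among squarefree $n>1$, the set with $X(-n)\cong U$ and $X(n)\cong V$ has density*
$$\nu(U,V)=\frac{2^{ab+1}\,\eta_\infty\,\eta_a\,\eta_{b+1}}{|\mathrm{Aut}\,U|\;|V|\;|\mathrm{Aut}\,V|}\quad\text{if }a-b\in\{0,1\},$$
*and density $\nu(U,V)=0$ otherwise. The same holds within each class $n\equiv1,2,3\pmod 4$.*

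Together these give the following.

**Corollary C.** *For every finite abelian 2-group $\Gamma$, the squarefree $n$ with $4\,\mathrm{Cl}_2(K_n)\cong\Gamma$ have density $\sum_{U\times V\cong\Gamma}\nu(U,V)$. The 8-rank of $\mathrm{Cl}(K_n)$ equals $2a$ with density $2^{-a^2-a}\eta_\infty/\eta_a^2$, and equals $2a-1$ with density $2^{-a^2}\eta_\infty/(\eta_a\eta_{a-1})$.*

For example, each of the 8-ranks $0,1,2$ has density $\eta_\infty=0.2887\ldots$

**Theorem D** ([XZ, Conjecture 1.2]). *Fix a squarefree $d_0>1$. Among positive squarefree $n$ coprime to $2d_0$, the set with $X(-n)\cong U$ and $X(-d_0n)\cong V$ has density $\eta_\infty^2/(|\mathrm{Aut}\,U|\,|\mathrm{Aut}\,V|)$.*

The known 4-rank theorems are inputs to our proofs. We claim no rate of convergence in Theorems B and D.

### Method

We present $X(n)$ and $X(-n)$ by two 2-adic matrices that are congruent modulo 2. This uses Koch's presentation of Galois groups [Ko] and Magnus expansions, whose use for class groups goes back to Morishita [Mo]. The idea of varying several primes at once and exploiting iterated commutators of inertia is Smith's [Sm]. For the combinatorics we use the cylinder inequality of [BNS].

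The obstacle specific to $\mathbb Q(i)$ is that the leading terms for the two fields can cancel. We overcome it by showing that the matrices differ modulo 4 by an explicit diagonal matrix, which produces an oscillating term one order further on.

## 2. Proof of Theorem A

Only $O(x(\log x)^{-1/4})$ integers $n\le x$ have no prime factor $5 \bmod 8$. So we may assume that $n$ has such a factor and satisfies (1). In particular $\omega_3\ge1$. Put
$$\mathcal A=\mathrm{Cl}_2(K_n),\qquad \mathcal B=\mathrm{Cl}_2(\mathbb Q(\sqrt{-n}))\times \mathrm{Cl}_2(\mathbb Q(\sqrt n)).$$

Exactly $2\omega_1+\omega_3+\varepsilon$ primes ramify in $K_n/\mathbb Q(i)$. The unit $i$ is not a norm, because it is a nonsquare modulo a ramified prime. The nontrivial automorphism of $K_n/\mathbb Q(i)$ acts as $-1$ on $\mathcal A$. The ambiguous class number formula therefore gives
$$\operatorname{rk}_2\mathcal A=2\omega_1+\omega_3+\varepsilon-2.$$

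For $\mathbb Q(\sqrt n)$, the genus character of a prime $3\bmod4$ is nontrivial on the kernel of $\mathrm{Cl}^+\to \mathrm{Cl}$. Hence $2\mathcal B\cong X(-n)\times X(n)$, and genus theory gives
$$\operatorname{rk}_2\mathcal B=2\omega_1+2\omega_3+\varepsilon-2=\operatorname{rk}_2\mathcal A+\operatorname{rk}_4\mathcal A+1 .$$
Dirichlet's class number formula (see [Le]) says $|\mathcal A|=\frac Q2|\mathcal B|$ with $Q\in\{1,2\}$. Thus $|4\mathcal A|\ge|2\mathcal B|$.

Let $N:\mathcal A\to\mathcal B$ be the pair of norm maps and $\iota:\mathcal B\to\mathcal A$ extension of ideals. The other two nontrivial automorphisms of $K_n$ act on $\mathcal A$ as negatives of each other, so $\iota N=2$. Hence $4\mathcal A=\iota(2N\mathcal A)\subseteq\iota(2\mathcal B)$. Comparing orders gives $4\mathcal A\cong2\mathcal B$. Together with the 2-rank and the 4-rank, this determines $\mathcal A$. ∎

The analogous isomorphism for a real base field is [XZ, Theorem 1.3].

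## 3. Two congruent matrices

### 3.1 A presentation

Let $x$ be large, $\mathcal L=\log x$, and let $\mathcal P$ be the set of odd primes up to $2x$. Let $\mathcal G$ be the Galois group of the maximal 2-extension of $\mathbb Q$ unramified outside $\mathcal P\cup\{2,\infty\}$. Let $\kappa:\mathcal G\to\mathbb Z_2^\times$ be the cyclotomic character, and $\chi_a$ the character of $\mathbb Q(\sqrt a)$. Put $p^*=(-1)^{(p-1)/2}p$ for odd $p$, and $2^*=2$, $(-1)^*=-1$.

For odd $p$, the maximal pro-2 quotient of $G_{\mathbb Q_p}$ is $\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^p\rangle$, with $\tau$ generating inertia. For $p\in\mathcal P$ let $\sigma_p,\tau_p\in\mathcal G$ be images of such generators, with $\sigma_p$ a Frobenius fixing $\sqrt{p^*}$. In one inertia group at 2, choose $\tau_{-1},\tau_2$ with $\kappa(\tau_{-1})=-1$ and $\kappa(\tau_2)=5$.

The $\tau_j$, for $j\in\mathcal P\cup\{-1,2\}$, are dual to the basis $\chi_{j^*}$ of the quadratic characters of $\mathcal G$. So they generate $\mathcal G$. Let $F$ be the free pro-2 group on symbols $t_j$, and let $\pi:F\to\mathcal G$ send $t_j$ to $\tau_j$. Choose lifts $s_p\in F$ of the $\sigma_p$, and a lift $s_\infty$ of a complex conjugation.

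**Random choices.** We randomize this construction, independently of $n$. First, for each $p>\exp(\mathcal L^{1/2})$, conjugate the pair $(\sigma_p,\tau_p)$ by an independent Haar-random element of $\mathcal G$. Then form $\pi$, and choose the $s_v$ independently and uniformly in their fibres. The symbol $\mathbb E$ denotes expectation over these choices. The results of this section hold for every outcome.

**Lemma 1** (Koch). *A continuous homomorphism $f$ from $F$ to a finite 2-group $H$ factors through $\pi$ if and only if it kills $s_\infty^2$ and $s_pt_ps_p^{-1}t_p^{-p}$ for all $p\in\mathcal P$.*

*Proof.* Necessity is clear. For sufficiency, take a central subgroup $Z$ of order 2. By induction, $f$ induces a map $\mathcal G\to H/Z$. The obstruction to lifting it to $G_\mathbb Q\to H$ lies in $\mathrm{Br}(\mathbb Q)[2]$. It vanishes at $\mathcal P\cup\{\infty\}$ by hypothesis, and at the other odd primes because the map is unramified there. By reciprocity it vanishes.

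Twisting a lift by quadratic characters, we make it unramified outside $\mathcal P\cup\{2,\infty\}$ and make it send each $\tau_j$ to $f(t_j)$. ∎

The Magnus map $t_j\mapsto1+T_j$ sends $s\in F$ to a noncommutative power series $\sum_w\mu(w;s)T_w$ over $\mathbb Z_2$, indexed by words $w$. Put $W=\mathbb Q_2/\mathbb Z_2$. For a character $\theta:F\to\mathbb Z_2^\times$, a cocycle $\psi:F\to W(\theta)$ can be prescribed freely on the $t_j$, and
$$\psi(s)=\sum_j\psi(t_j)\sum_w\mu(wj;s)\prod_{i\text{ in }w}(\theta(t_i)-1).\tag{2}$$
Here $w$ may be empty and letters are counted with multiplicity. To see (2), identify the finite cyclic group containing the values of $\psi$ with $\mathbb Z/2^N$, and substitute $T_j\mapsto\left(\begin{smallmatrix}\theta(t_j)-1&\psi(t_j)\\0&0\end{smallmatrix}\right)$.

### 3.2 The matrices

Let $n>1$ be squarefree, with odd prime factors $p_1<\dots<p_r$ in $\mathcal P$. Put $d=\prod_{p\mid n}p^*=\pm n$. Let $u=1$ if $d>0$ and $u=0$ otherwise. Define
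$$\theta^+=\chi_d,\qquad\theta^-=\chi_{-d}\,\kappa .$$
Then $\theta^+(t_j)=-1$ if $j$ is a prime factor of $n$, and $\theta^+(t_j)=1$ otherwise. The two characters agree on the generators, except that $\theta^-(t_2)=5\theta^+(t_2)$. Also $\theta^-(s_p)=p^*\theta^+(s_p)$ and $\theta^\pm(s_\infty)=\operatorname{sign}d$.

Let $j_0$ be the least prime factor of $n$; any prime factor would do in this section. Define $(r+u)\times(r+1)$ matrices $M^\pm$ as follows. The rows are indexed by $p_1,\dots,p_r$, together with $\infty$ if $u=1$. The columns are indexed by $\{-1,2,p_1,\dots,p_r\}\setminus\{j_0\}$. The entries are
$$M^\pm_{vj}=\sum_w\mu(wj;s_v)\prod_{i\text{ in }w}(\theta^\pm(t_i)-1)+\mathbf 1_{v=j}\frac{\theta^\pm(s_v)-1}{2}.\tag{3}$$
Put $j_*=2$ for odd $n$ and $j_*=-1$ for even $n$. We list column $j_*$ last, and a subscript $\circ$ means that it is deleted.

Let $D$ be the matrix of the same shape with $D_{pp}=1$ when $p\equiv\pm3\pmod8$, and all other entries zero. From (3),
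$$M^-\equiv M^++2D\pmod4.\tag{4}$$

For a matrix $M$ over $\mathbb Z_2$, let $\operatorname{tor}M$ be the torsion subgroup of its cokernel. By Smith normal form, it is unchanged by transposition. It is also isomorphic to $\ker_WM$, the kernel of $M$ on $W$-valued vectors, modulo its divisible part.

**Proposition 2.** *The matrices $M^+_\circ$ and $M^-$ have maximal rank, and*
$$\operatorname{tor}M^+_\circ\cong X(d),\qquad\operatorname{tor}M^-\cong X(-d).$$

*Proof.* Fix a sign and drop it from the notation. For a $W$-valued column vector $y$, extended by zero, let $\psi_y$ be the cocycle with $\psi_y(t_j)=y_j$. Consider the homomorphism $f_y=(\psi_y,\theta)$ into $W\rtimes\mathbb Z_2^\times$.

For odd $p\nmid n$ we have $f_y(t_p)=1$. For odd $p\mid n$, the element $f_y(t_p)=(y_p,-1)$ is an involution, and it commutes with $f_y(s_p)$ exactly when
$$2\psi_y(s_p)+(\theta(s_p)-1)y_p=0.$$
The relation $f_y(s_\infty)^2=1$ is automatic if $d<0$, and says $2\psi_y(s_\infty)=0$ if $d>0$. By (2) and Lemma 1, applied with $\theta$ reduced modulo a large power of 2, the cocycle $\psi_y$ descends to $\mathcal G$ if and only if $2My=0$.

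In that case its class is trivial at a row place $v$ if and only if $(My)_v=0$. This is clear at $\infty$. At $p$, a coboundary with value $y_p$ at $\tau_p$ has value $-\frac{\theta(s_p)-1}2y_p$ at $\sigma_p$. Finally, every class has a unique representative vanishing at $\tau_{j_0}$, because $\theta(\tau_{j_0})-1\in2\mathbb Z_2^\times$ and the action on $W[2]$ is trivial.

*The plus sign.* Suppose $2M^+y=0$ and $y_{j_*}=0$, so that $f_y(\tau_{j_*})=1$. We claim that the decomposition group at 2 has abelian image under $f_y$.

Otherwise the image is dihedral, and we get a dihedral octic extension of $\mathbb Q_2$, cyclic over $\mathbb Q_2(\sqrt d)$ and fixed by $\tau_{j_*}$. Its biquadratic subfield is $\mathbb Q_2(\sqrt5,\sqrt{-1})$ for odd $n$, and $\mathbb Q_2(\sqrt5,\sqrt2)$ for even $n$. The embedding criterion for dihedral extensions then requires one of the Hilbert symbols $(-1,-5)_2$, $(5,2)_2$, $(5,10)_2$ to be 1. All three are $-1$, which proves the claim.

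By local class field theory, the image of inertia at 2 is therefore generated by $f_y(\tau_{-1})$ and $f_y(\tau_2)$, and $2y_{-1}=0$.

Let $\mathcal U$ be the group of $y$ supported on prime factors of $n$ and satisfying $2M^+y=0$. For $y\in\mathcal U$, inertia at each $p\mid n$ maps onto a group generated by one reflection, and inertia at the other primes maps trivially. So $\psi_y$ restricts to a character of $\mathrm{Cl}_2^+(\mathbb Q(\sqrt d))$. Conversely, the narrow Hilbert 2-class field has Galois group $\mathrm{Cl}^+_2\rtimes\langle\tau_{j_0}\rangle$ over $\mathbb Q$, with action $-1$. Hence every character arises from exactly one $y\in\mathcal U$, and $2\mathcal U\cong X(d)$.

Clearly $2\mathcal U\subseteq\ker_WM^+_\circ$. Conversely, take $y\in\ker_WM^+_\circ$ and choose $y'$ with the same support and $2y'=y$. Then $2M^+y'=0$, so $y_{-1}=2y'_{-1}=0$. Thus $y$ is supported on prime factors of $n$, and $y'\in\mathcal U$. So $\ker_WM_\circ^+=2\mathcal U$.

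*The minus sign.* Let $T$ be the norm-one torus of $k=\mathbb Q(\sqrt{-d})$. Then $T[2^\infty]\cong W(\theta^-)$, and 2 ramifies in $k$. At $p\nmid2n$, unramified classes vanish, since $W/(\pm p-1)W=0$. If $d<0$, the local cohomology at $\infty$ vanishes. Hence $\ker_WM^-$ is the group of classes in $H^1(\mathbb Q,T[2^\infty])$ that are trivial at every place other than 2.

Use the Kummer sequence
$$0\to T(\mathbb Q)\otimes W\to H^1(\mathbb Q,T[2^\infty])\to\mathbb Q^\times/Nk^\times$$
and its local versions. By Hilbert reciprocity and Hasse's norm theorem, our classes come from $T(\mathbb Q)\otimes W$. For $v\neq2$, the group $T(\mathbb Q_v)\otimes W$ is zero unless $v$ is a split finite prime, where the valuation identifies it with $W$. So
$$\ker_WM^-=\ker\big(T(\mathbb Q)\otimes W\to\mathcal I\otimes W\big),$$
where $\mathcal I$ is the free abelian group of fractional ideals of norm 1.

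Write $T(\mathbb Q)\cong\mathcal E\times\mathcal I_0$, where $\mathcal E$ is the group of norm-one units and $\mathcal I_0$ is the image in $\mathcal I$. The kernel is then $(\mathcal E\otimes W)\times(\mathcal I/\mathcal I_0)[2^\infty]$. The first factor is $W^{1-u}$, which gives the rank assertion. The map $\mathcal I\to\mathrm{Cl}^+(k)$ has kernel $\mathcal I_0$. Its image consists of the classes of the ideals $\mathfrak a/\bar{\mathfrak a}$, and so equals $2\,\mathrm{Cl}^+(k)$. ∎

## 4. The matrices modulo 2

### 4.1 Random residue symbols

The *data* of $n$ are $(\varepsilon,r,\xi_1,\dots,\xi_r)$, where
$$\xi_j=\Big(\big(\tfrac{-1}{p_j}\big),\big(\tfrac{2}{p_j}\big),\big(\tfrac{p_1}{p_j}\big),\dots,\big(\tfrac{p_{j-1}}{p_j}\big)\Big)\in\{\pm1\}^{j+1}.$$
Let $\mathbb P$ be their law for a uniformly chosen squarefree $n\le x$. Let $\mathbb P_z$ be the law obtained by replacing the $\xi_j$ with $j>z$ by independent uniform vectors.

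**Lemma 3.** $\displaystyle\lim_{z\to\infty}\limsup_{x\to\infty}\|\mathbb P-\mathbb P_z\|_1=0$.

*Proof.* We bound $\sum_{j>z}\|\mathbb P_j-\mathbb P_{j-1}\|_1$. The $n$ with $p_j<e^j$ contribute $\ll(\log j+O(1))^j/j!$ to the $j$th term. This is summable in $j$.

For the other $n$, apply Fourier inversion in $\xi_j$ and fix $n'=n/p_j$. This fixes $\varepsilon,r,\xi_1,\dots,\xi_{j-1}$, and $p_j$ runs over the primes of an interval. A nontrivial character of $\xi_j$ has the form $(g/p_j)$, where $g\ne1$ is squarefree with odd part dividing $n'$. If $p_j\in[P,2P)$, then $j\le\log 2P$ and $|g|\le\exp(\log^22P)$. For given $g$ there are $\ll x/(P|g|)$ choices of $n'$. The total is therefore
$$\ll\sum_{P=2^l\ge e^z/2}\frac{\log P}P\sum_{|g|\le\exp(\log^22P)}\frac{\Theta(g,P)}{|g|},\qquad \Theta(g,P)=\max_{\mathcal J}\Big|\sum_{p\in\mathcal J}\Big(\frac gp\Big)\Big|,$$
where $\mathcal J$ runs over the subintervals of $[P,2P)$.

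For $|g|\le(\log P)^{100}$, the Siegel–Walfisz theorem gives $\Theta(g,P)\ll P(\log P)^{-10}$. For larger $g$, cut $[P,2P)$ into about $(\log P)^{10}$ equal pieces. Replacing $\mathcal J$ by a union of pieces costs $O(P(\log P)^{-10})$. On each piece use the bilinear estimate
$$\sum_{a\le Y}\sum_{b\le P}\alpha_a\beta_b\Big(\frac ab\Big)\ll YP\,(Y^{-1/3}+P^{-1/3}),$$
valid for bounded coefficients supported on odd squarefree integers [FKP, Lemma 5.2]. It shows that $\Theta(g,P)\ll P(\log P)^{-10}$ on average over each dyadic range of $g$. The total is thus $\ll\sum_P(\log P)^{-7}$, which tends to 0 as $z\to\infty$. ∎

So, to show that a bounded function of the data has mean $o(1)$, it suffices to do so under $\mathbb P_z$ for each fixed $z$. Note that $r\to\infty$ in probability.

We now identify $p_i$ with its position $i$. Define $e,\delta\in\mathbb F_2^r$ and an $r\times r$ matrix $L$ over $\mathbb F_2$ by
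$$(-1)^{e_i}=\big(\tfrac{-1}{p_i}\big),\quad(-1)^{\delta_i}=\big(\tfrac2{p_i}\big),\quad(-1)^{L_{ij}}=\big(\tfrac{p_j^*}{p_i}\big)\ \ (i\ne j),\quad L\mathbf 1=0.$$
Put $L'=L+\varepsilon\operatorname{diag}\delta$. Quadratic reciprocity gives
$$L'+L'^{\mathsf T}=ee^{\mathsf T}+\operatorname{diag}e.\tag{5}$$
Let $R=M^\pm\bmod2$. By (3), with the columns ordered as (odd primes, $-1$, $2$),
$$R=\begin{pmatrix}L'&e&\delta\\e^{\mathsf T}&1&0\end{pmatrix},\tag{6}$$
where column $j_0$ is to be deleted, and the last row is to be deleted if $u=0$.

### 4.2 Schur complements

Let $h$ be the dimension of the right kernel of $R_\circ$. The left kernel has dimension $h+u$. For each kernel, take the lexicographically first set of coordinates onto which it projects isomorphically. Let $I$ and $J$ be the remaining rows and columns of $R_\circ$. They index bases of its row and column spaces, so $R_{IJ}$ is invertible.

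For a lift $M$ of $R$, define
$$S(M)=M_{I^cJ^c}-M_{I^cJ}M_{IJ}^{-1}M_{IJ^c},$$
$$A=\begin{pmatrix}-M_{IJ}^{-1}M_{IJ^c}\\1\end{pmatrix},\qquad B=\begin{pmatrix}-M_{I^cJ}M_{IJ}^{-1}&1\end{pmatrix},\qquad G=\begin{pmatrix}M_{IJ}^{-1}&0\\0&0\end{pmatrix}.$$
Block elimination shows that, for $N\equiv0\pmod 2$,
$$S(M+N)=S(M)+BNA-BNGNA+BNGNGNA-\cdots.\tag{7}$$
Put $S^\pm=S(M^\pm)$. These are $(h+u)\times(h+1)$ matrices, and by Proposition 2,
$$\operatorname{tor}S^+_\circ\cong X(d),\qquad\operatorname{tor}S^-\cong X(-d).\tag{8}$$

Modulo 2, the matrices $A,B,G$ depend only on the data. The first $h$ columns of $A$ and the rows of $B$ are bases of the two kernels of $R_\circ$, and they are determined by those kernels. Moreover $S^\pm\equiv(0\mid\gamma)$, where $\gamma\in\mathbb F_2^{h+u}$ is $B$ times column $j_*$ of $R$. We call $(\varepsilon,u,h,\gamma)$ the *type* of $n$.

For the rest of this section we work modulo 2. Put $B'=BDG$. Write $A_i$ for the row of $A$ at position $i$ (zero if $p_i=j_0$), and $B_i,B'_i$ for the columns of $B,B'$ at position $i$. We regard all three as column vectors.

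### 4.3 The kernels are in general position

Put $\Lambda_1=\{i:r/20<i\le r/10\}$ and $\Lambda_2=\{i:3r/4<i\le r\}$. The *class* of $i$ is $p_i\bmod 8$. A *class function* is a vector in $\mathbb F_2^r$ whose $i$th entry depends only on the class of $i$. Products of vectors are taken coordinatewise.

Fix $K\ge1$. Call a subspace $Z\ni\mathbf 1$ of $\mathbb F_2^r$ *stable* if $\dim Z\le K$ and, for each $v\in Z$, the vector $Lv$ agrees outside $K$ coordinates with a sum of products of class functions with elements of $Z$.

**Lemma 4.** *Fix $K$ and $\beta>0$. For almost all $n$ the following holds. Each intersection of a class with $\Lambda_1$ or $\Lambda_2$ has $\gg r$ elements. On each such intersection, the mean of $(-1)^{v_i}$ has absolute value at most $\beta$, for every nonconstant $v$ in every stable subspace.*

*Proof.* Work under $\mathbb P_z$. The first assertion is the law of large numbers. Condition on the classes.

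Let $Z$ have basis $\mathbf 1,v^1,\dots,v^t$. Choose a set $T$ of $t+1$ coordinates onto which $Z$ projects isomorphically. We have
$$(Lv)_j=\sum_{i\neq j}L_{ji}(v_i+v_j).$$
For each $j\notin T$, the forms $v\mapsto v_i+v_j$ with $i\in T$ span the dual of $Z/\langle\mathbf 1\rangle$. The bits $L_{ji}$ with $i\in T$, $j\notin T$, $j>z$ are independent and uniform, given the symbols of all other pairs. So $(Lv^1,\dots,Lv^t)$ takes any given value with probability $\ll2^{-tr}$. Hence $Z$ is stable with probability at most $r^{O(1)}2^{-tr}$.

By Hoeffding's inequality, the number of tuples in which $v^1$ violates the conclusion is $\ll2^{tr}\exp(-cr)$ for some $c>0$. A union bound finishes the proof. ∎

**Lemma 5.** *Fix a type. For all but $o(x)$ of the $n\le x$ of that type, the triple $(A_i,B_i,B_i')$ takes every value in $\mathbb F_2^{h+1}\times\mathbb F_2^{h+u}\times\mathbb F_2^{h+u}$ at $\gg r$ positions of $\Lambda_1$, and at $\gg r$ positions of $\Lambda_2$.*

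We call data with this property *generic*.

*Proof.* Assume the conclusion of Lemma 4, with $K$ large in terms of $h$ and $\beta=2^{-3h-4}$. A bar denotes the part of a vector indexed by $p_1,\dots,p_r$, with 0 inserted for a deleted column. Let $a$ be in the column span of $A$, and let $b,b'$ be in the row span of $B$.

*Step 1: if $\bar a$ is constant then $a=0$, and likewise for $b$.* Suppose $\bar a=c\mathbf 1$. By (6),
$$\overline{Ra}=(c\varepsilon+a_2)\delta+a_{-1}e,$$
where $a_{-1},a_2$ are the entries in the columns $-1$ and $2$. This vector is supported on $I^c$, so $a_{-1}=0$ and $a_2=c\varepsilon$. Now $a_{j_0}=0$ forces $c=0$.

Suppose $\bar b=c\mathbf 1$, and use $bR_\circ=0$ together with (5).

- If $n$ is even, the prime columns show that $c\delta$ is a multiple of $e$. So $c=0$, and then $b=0$.
- If $n$ is odd and $u=0$, then $\sum e_i=1$, and column $-1$ gives $c=0$.
- If $n$ is odd and $u=1$, then $\sum e_i=0$, and column $-1$ gives $b_\infty=0$. Since $\mathbf 1^{\mathsf T}L=e^{\mathsf T}$, the prime columns give $c=0$.

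*Step 2.* Put $v=b+b'DG$. Write $\sim$ for equality up to a class function and $O_h(1)$ coordinates. The vector $Ra$ vanishes on $I$. On $J$ we have $b'R=0$ and $vR=b'D$. By (5) and (6),
$$L'\bar a\sim0,\qquad L'\bar b'\sim e\bar b',\qquad L'\bar v\sim e\bar v+\delta\bar b'.$$
So $\langle\mathbf 1,\bar a,\bar b',\bar v\rangle$ is stable.

Suppose $\bar a+\bar v$ is constant. Applying $L'$ gives $e\bar v+\delta\bar b'\sim0$. Restricting to the classes $7$ and $5 \bmod 8$ and using Lemma 4, we see that $\bar v$ and $\bar b'$ are constant. Step 1 then gives $b'=0$, $b=0$ and $a=0$.

Thus every nonzero linear form in $(A_i,B_i,B_i')$, viewed as a function of $i$, is a nonconstant vector in a stable subspace. Lemma 4 and Fourier inversion give the result. ∎

## 5. Cancellation in Magnus coefficients

Fix $m\ge3$. For primes $q_1,\dots,q_{m-1}\in\mathcal P$ and $s\in F$, put
$$\lambda(q_1,\dots,q_{m-1};s)=\sum_{\sigma\in\mathfrak S_{m-2}}\mu(q_{\sigma(1)}\cdots q_{\sigma(m-2)}q_{m-1};s)\bmod2.$$
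A *cylinder intersection* in a product of $m$ sets is a subset defined by conditions each of which ignores at least one coordinate.

**Lemma 6.** *Let $\mathcal X_l$ be the set of primes in $[P_l,2P_l)$, where*
$$\tfrac12\exp(\mathcal L^{1/30})\le P_l\le\exp(\mathcal L^{1/9})\quad(l<m),\qquad\exp(\mathcal L^{1/2})<P_m\le x.$$
*There is $c=c(m)>0$ such that*
$$\mathbb E\max_{\mathcal C}\Big|\sum_{q\in\mathcal C}(-1)^{\lambda(q_1,\dots,q_{m-1};s_{q_m})}\Big|\ll P_1\cdots P_m\exp(-c\mathcal L^{1/30}),$$
*where $\mathcal C$ runs over the cylinder intersections in $\prod_l\mathcal X_l$.*

*Proof.* Apply Cauchy–Schwarz once for each coordinate, as in [BNS]. For every $\mathcal C$, the $2^m$th power of the sum divided by $\prod|\mathcal X_l|$ is at most the average, over $q^0,q^1\in\prod_{l<m}\mathcal X_l$, of
$$\Big|\frac1{|\mathcal X_m|}\sum_{q\in\mathcal X_m}\Phi(s_q)\Big|^2,\qquad\Phi(s)=\prod_{\omega\in\{0,1\}^{m-1}}(-1)^{\lambda(q_1^{\omega_1},\dots,q_{m-1}^{\omega_{m-1}};s)}.\tag{9}$$

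Put $Q_0=8(2\exp\mathcal L^{1/9})^{2m}$. By Page's theorem, at most one primitive real character of conductor at most $Q_0$ has an $L$-function with a real zero above $1-c_0/\log Q_0$, where $c_0>0$ is absolute. If it exists and $x$ is large, its conductor has an odd prime factor $\ell_0$.

Discard the pairs $(q^0,q^1)$ whose $2m-2$ primes are not distinct or include $\ell_0$. Their proportion is $\ll\exp(-\frac12\mathcal L^{1/30})$. Fix a remaining pair, and let $\Sigma$ be its set of primes.

Let $\rho:F\twoheadrightarrow H$ be the Magnus map reduced modulo 2, modulo terms of degree at least $m$, and modulo the $T_j$ with $j\notin\Sigma$. Then $H$ is a 2-group of bounded order, and $\Phi$ factors through $H$. Consider
$$t=[t_{q_1^0},[t_{q_2^0},\dots,[t_{q^0_{m-2}},t_{q^0_{m-1}}]\dots]].$$
Its image is 1 plus the corresponding Lie bracket, which has degree $m-1$. So $\rho(st)$ is $\rho(s)$ plus this bracket. Exactly one monomial of the bracket ends in $T_{q^0_{m-1}}$. Hence replacing $s$ by $st$ changes exactly the factor $\omega=0$ of $\Phi$. Thus $\Phi(st)=-\Phi(s)$, and $\Phi$ has mean zero on $H$.

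Put $H_0=\rho(\ker\pi)$. We claim that $H_0$ and the induced map $\mathcal G\to H/H_0$ do not depend on the random choices. Let $\mathcal G'$ be the quotient of $\mathcal G$ by the inertia groups at the primes above $\exp(\mathcal L^{1/2})$. The composite $F\to\mathcal G'$ is not random. Its kernel is normally generated by $\ker\pi$ and elements $t_q$ killed by $\rho$, so it has image $H_0$. This proves the claim.

So $H/H_0=\mathrm{Gal}(E/\mathbb Q)$ for a fixed field $E$ of bounded degree, unramified outside $\Sigma\cup\{2,\infty\}$. Its discriminant satisfies $\log |d_E|\ll\mathcal L^{1/9}$. By construction, the $\rho(s_q)$ with $q\in\mathcal X_m$ are independent, and each is uniform on the preimage of the Frobenius class of $q$. Therefore $\mathbb E\,\Phi(s_q)=f(\mathrm{Frob}_q)$, where $f$ is a conjugation-invariant function of mean zero with $|f|\le1$. The expectation of (9) is at most
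$$\frac1{|\mathcal X_m|}+\Big|\frac1{|\mathcal X_m|}\sum_{q\in\mathcal X_m}f(\mathrm{Frob}_q)\Big|^2.$$

By Lagarias–Odlyzko [LO, Theorem 1.3], once $\log y\ge10[E:\mathbb Q]\log^2|d_E|$, the error in Chebotarev's theorem up to $y$ is
$$\ll y^{\beta_0}+y\exp\big(-c_1\sqrt{\log y/[E:\mathbb Q]}\big).$$
Here $\beta_0$ is a possible exceptional simple real zero of $\zeta_E$. The condition on $y$ holds for $y\ge P_m$. By Stark [St, Theorem 3], a simple real zero of the zeta function of a Galois field comes from a subfield of degree at most 2. Since $\ell_0\notin\Sigma$, we get $\beta_0\le1-c_0/\log Q_0$.

Hence (9) has expectation $\ll\exp(-c_2\mathcal L^{1/4})$. Jensen's inequality completes the proof. ∎

## 6. Equidistribution of the Schur complements

**Proposition 7.** *Fix a type, and give*
$$\mathcal K=2\,\mathrm{Mat}_{(h+u)\times h}(\mathbb Z_2)\times\big((0\mid\gamma)+2\,\mathrm{Mat}_{(h+u)\times(h+1)}(\mathbb Z_2)\big)$$
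*its Haar probability measure. For every continuous function $\Psi$ on $\mathcal K$,*
$$\sum_{n\le x\text{ of this type}}\Big(\mathbb E\,\Psi(S^+_\circ,S^-)-\int_{\mathcal K}\Psi\Big)=o(x).$$

*Proof.* It suffices to treat nontrivial characters. Write $\langle C,Y\rangle=\sum C_{ab}Y_{ab}$. The characters are $\exp(2\pi i\varphi/2^k)$ with $k\ge2$ and
$$\varphi=\langle C^+,S^+\rangle+\langle C^-,S^-\rangle,$$
where $C^\pm$ are integer matrices, not both even, and the last column of $C^+$ is zero. Put $C=C^++C^-$, so that
$$\varphi=\langle C,S^+\rangle+\langle C^-,S^--S^+\rangle.\tag{10}$$
There are three cases:

1. $C\not\equiv0\pmod2$. Put $m=k+1$.
2. $C\equiv0\pmod 2$ and $k\ge3$. Put $m=k$.
3. $C\equiv0\pmod 2$ and $k=2$.

In Cases 2 and 3, the reduction of $C^-$ is nonzero and has zero last column.

### Cases 1 and 2

*Choice of variables.* By Turán's theorem, for fixed $0<c\le1$, almost all $n\le x$ have $(c+o(1))\log\mathcal L$ prime factors up to $\exp(\mathcal L^c)$. Together with Lemma 5, this lets us restrict to $n$ with generic data, $\frac12\log\mathcal L\le r\le2\log\mathcal L$, and
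$$\exp(\mathcal L^{1/30})\le p_i\le\exp(\mathcal L^{1/9})\ \ (i\in\Lambda_1),\qquad p_i>2\exp(\mathcal L^{1/2})\ \ (i\in\Lambda_2).\tag{11}$$
There are $\exp(O(\log^2\mathcal L))$ possible data. For each, genericity lets us choose distinct positions $i_1,\dots,i_{m-1}\in\Lambda_1$ and $i_m\in\Lambda_2$ such that, modulo 2:

- $B_{i_l}=B'_{i_l}=0$ for $l\le m-1$, and $A_{i_l}=0$ for $l\le m-2$;
- in Case 1, $B_{i_m}^{\mathsf T}CA_{i_{m-1}}=1$;
- in Case 2, $B_{i_m}=0$ and $B_{i_m}'^{\,\mathsf T}C^-A_{i_{m-1}}=1$.

Write $q_l=p_{i_l}$ and $n=n_0q_1\cdots q_m$. Fix the data, $n_0$, and dyadic intervals $[P_l,2P_l)$ for the $q_l$, with $n_0\prod P_l\le x$. Each condition imposed by the data, by the ordering of the primes, or by (11) involves at most two of the $q_l$. Since $m\ge3$, these conditions define a cylinder intersection.

To remove the condition $n\le x$, cut each dyadic interval into $\lceil\mathcal L\rceil$ equal parts. The boxes that straddle the boundary contain only integers $n=x+O(x/\mathcal L)$, so they contribute $O(x/\mathcal L)$ in all. We keep the boxes on which $n\le x$ throughout.

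*Separating the terms that involve every variable.* Label the rows, columns and odd prime letters in (3) by their positions. Only the letters $2,p_1,\dots,p_r$ contribute to $w$. The term indexed by $(v,j,w)$ depends only on the primes whose positions occur in $v$, $j$ or $w$. The diagonal correction depends only on the data and on one prime.

Call a term *full* if all of $i_1,\dots,i_m$ occur in it. The word $w$ of a full term contains at least $m-2$ odd primes, each contributing a factor $-2$ for both signs. The factors from the letter 2 agree modulo 4 for the two signs. Hence
$$M^\pm=M^\pm_1+\dots+M_m^\pm+2^{m-2}N^\pm,\qquad N^+\equiv N^-\pmod 4,\tag{12}$$
where $M_l^\pm$ does not depend on $q_l$ and the last summand collects the full terms.

Put $N=N^+$. Modulo 2, the only surviving terms of $N$ are those in which $v$, $j$ and the letters of $w$ form a permutation of $i_1,\dots,i_m$. So $N \bmod 2$ is supported on the entries $(i_l,i_{l'})$ with $l\ne l'$, and
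$$N_{i_m,i_{m-1}}\equiv\lambda:=\lambda(q_1,\dots,q_{m-1};s_{q_m})\pmod2.$$

Partition further according to the values of all the $M_l^\pm$ modulo $2^k$. This gives $\exp(O(\log^2\mathcal L))$ *cells*, each a cylinder intersection. We claim that on each cell
$$\varphi\equiv\text{constant}+2^{k-1}\lambda\pmod{2^k}.\tag{13}$$

In Case 1 we have $M^\pm\equiv M_0^\pm+2^{k-1}N \pmod{2^k}$, for constant lifts $M_0^\pm$ of $R$. By (7),
$$\varphi\equiv\text{constant}+2^{k-1}\langle C,BNA\rangle.$$
The choice of positions gives $\langle C,BNA\rangle\equiv\lambda\pmod 2$.

In Case 2, (4) and (12) give
$$M^+\equiv M_0+2^{k-2}N,\qquad M^-\equiv M_0+2\Delta+2^{k-2}N\pmod{2^k},$$
with constant matrices $M_0\equiv R$ and $\Delta\equiv D\pmod 2$. Expand (10) about $M_0$ using (7). Since $C$ is even, $BN$ is even and $k\geq 3$, the term $\langle C,S^+\rangle$ is constant modulo $2^k$.

Every monomial of $S^--S^+$ contains a factor $2\Delta$. Those not containing $N$ are constant. Those containing $2\Delta$, $2^{k-2}N$ and a third such factor vanish modulo $2^k$. Thus
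$$\varphi\equiv\text{constant}+2^{k-1}\langle C^-,BDGNA+BNGDA\rangle\pmod{2^k}.$$
Here $BN$ is even, and $\langle C^-,B'NA\rangle\equiv\lambda\pmod2$ by the choice of positions. This proves (13).

The cells depend on the random choices, but Lemma 6 bounds the maximum over all cylinder intersections. Summing over cells, boxes, $n_0\le x/\prod P_l$, dyadic intervals and data, we obtain
$$\ll x\exp\big(O(\log^2\mathcal L)-c\mathcal L^{1/30}\big)=o(x).$$

### Case 3

By (4), (7) and (10),
$$\varphi\equiv\langle C,(0\mid\gamma)\rangle+2\,\delta\cdot w\pmod 4,\qquad w_i=B_i^{\mathsf T}C^-A_i\in\mathbb F_2.$$
The first term is fixed by the type. The vector $w$ depends only on the two kernels of $R_\circ$, because the last column of $C^-$ is even. By Lemma 3, it suffices to show that $\mathbf 1_{\rm type}\,(-1)^{\delta\cdot w}$ has mean $o(1)$ under $\mathbb P_z$. The proof of Lemma 5 applies under $\mathbb P_z$ as well.

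*Odd $n$.* By (6), $R_\circ$ does not involve $\delta$, and
$$(\gamma,\delta\cdot w)=\sum_i\delta_i\,(B_i,w_i).$$
Condition on everything except $(\delta_i)_{i>z}$. By Lemma 5, outside an event of probability $o(1)$, the vectors $(B_i,w_i)$ with $i>z$ span $\mathbb F_2^{h+u+1}$. Then $(\gamma,\delta\cdot w)$ is uniform, as required. The same argument shows that
$$\text{for odd }n\text{ with given }(u,h),\ \text{the vector }\gamma\text{ is asymptotically uniform.}\tag{14}$$

*Even $n$.* Let $y\in\mathbb F_2^r$ be supported on $i>z$, with $\mathbf 1\cdot y=1$. We extend $y$ by zeros when necessary. Add $y_iy_j$ to $L_{ij}$ for all $i\ne j$, and add $y$ to $\delta$. This is an involution of the data that preserves $\mathbb P_z$ and replaces $R_\circ$ by $R_\circ+yy^{\mathsf T}$.

Call $y$ *admissible* for the data if it is orthogonal to both kernels of $R_\circ$ and satisfies $w\cdot y=1$ and $y^{\mathsf T}Gy=0$. For admissible $y$, the $(I,J)$ minor stays invertible, and $G$ becomes $G+Gyy^{\mathsf T}G$. The new kernels contain the old ones, so they equal them. Hence $I$, $J$, $w$ and the type are unchanged, $y$ remains admissible, and $\delta\cdot w$ changes by 1. For each $r$ and $y$, the function
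$$\mathbf 1_{\rm type}\,\mathbf 1_{y\text{ admissible}}\,(-1)^{\delta\cdot w}$$
therefore has mean zero.

Now average over $y$. It remains to show that, for generic data of our type, the proportion of admissible $y$ is a fixed positive constant plus $o(1)$. By genericity, the $2h+u+2$ linear conditions on $y$, including $\mathbf 1\cdot y=1$, are independent.

Let $G_0$ be the block of $G$ indexed by the odd primes. Then $L'G_0-1$ has bounded rank. So $L'(G_0+G_0^{\mathsf T})L'^{\mathsf T}$ differs from the matrix (5) by a matrix of bounded rank. Thus the polar form of $y^{\mathsf T}Gy$ has rank $\gg r$. Such a quadratic form vanishes on a proportion $\frac12+o(1)$ of any affine subspace of bounded codimension. This completes the proof. ∎

## 7. Proof of Theorem B

For $j=0,1$, let
$$\mu_j(\Gamma)=\frac{\eta_\infty}{\eta_j\,|\Gamma|^j\,|\mathrm{Aut}\,\Gamma|}.$$
This is the limiting law of the cokernel of a Haar-random $N\times(N+j)$ matrix over $\mathbb Z_2$ [FW, Wo]. It gives the groups of rank $a$ total mass $\pi_j(a)=2^{-a(a+j)}\eta_\infty/(\eta_a\eta_{a+j})$ [CL].

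Condition such a matrix on its reduction modulo 2 and take a Schur complement. This shows that the cokernel of a Haar-random element of $2\,\mathrm{Mat}_{a\times(a+j)}(\mathbb Z_2)$ has law $\mu_j$ conditioned on rank $a$.

By Proposition 2 and (8), the type determines the ranks $(a,b)$ of $(X(-n),X(n))$:

| | $\gamma=0$ | $\gamma\ne0$ |
|---|---|---|
| $u=0$ | $(h,h)$ | $(h,h-1)$ |
| $u=1$ | $(h+1,h)$ | $(h,h)$ |

The function $\operatorname{tor}$ is locally constant on matrices of maximal rank, which form an open set of full measure. So Proposition 7 applies to the events $\operatorname{tor}\cong\Gamma$. When $\gamma\ne0$, one further Schur complement removes a row and a column from $S^-$ and leaves a Haar-random even matrix. Hence, within each type, $X(-n)$ and $X(n)$ are asymptotically independent, with laws $\mu_0$ and $\mu_1$ conditioned on the ranks $a$ and $b$.

Fouvry and Klüners [FK2] proved that, when the fields $\mathbb Q(\sqrt n)$ are ordered by discriminant, $(a,b)$ has the law
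$$\pi(a,a)=2^{-a}\pi_0(a),\qquad\pi(a,a-1)=(1-2^{-a})\pi_0(a).$$
We check that this holds in each class modulo 4. For odd $n$, the integer $d$ is a discriminant congruent to $1\bmod 4$, and $h$ is the 4-rank of its narrow class group. For either sign of $d$, this 4-rank has law $\pi_u$ by [FK1]. Together with (14) and the table, this gives $\pi$ for $n\equiv1$ and for $n\equiv3\pmod4$. The even case follows from [FK2] by subtraction.

Only finitely many types give each pair $(a,b)$. The required density is therefore
$$\pi(a,b)\,\frac{\mu_0(U)}{\pi_0(a)}\,\frac{\mu_1(V)}{\pi_1(b)}=\nu(U,V).\qquad∎$$

Corollary C follows from Theorems A and B, since the 8-rank is $a+b$ for almost all $n$.

## 8. Proof of Theorem D

Let $n=p_1\cdots p_r$ be coprime to $2d_0$, and put $n_1=n$, $n_2=d_0n$. Apply Section 3 to each $n_l$, taking $j_0$ to be the least prime factor of $d_0$ when $l=2$. Of the two matrices $M^+_\circ$ and $M^-$ attached to $n_l$, one is square and has cokernel $X(-n_l)$. Call it $M^{(l)}$.

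Enlarge the data of $n$, and the class of each position $i$, by the symbols $(\ell/p_i)$ for the odd primes $\ell\mid d_0$. Lemma 3 holds with the same proof, except that $g$ may acquire a factor dividing $d_0$. Lemma 4 holds with the same proof for these finitely many classes.

On the primes of $n$, the reductions of $M^{(1)}$ and $M^{(2)}$ are given by $L$ and $L+\operatorname{diag}f$, where
$$(-1)^{f_i}=\prod_{\ell\mid d_0}\Big(\frac{\ell^*}{p_i}\Big).$$
The boundedly many other rows and columns restrict to class functions. Since $d_0>1$, the pair $(e_i,f_i)$ takes all four values as the class varies.

Choose a maximal invertible minor of each reduction, as a function of the data. Form $S^{(l)},A^{(l)},B^{(l)}$ as in Section 4.2. Then $S^{(l)}$ is an even square matrix whose size is the rank of $X(-n_l)$. Fix these two ranks.

Let $a_l,b_l$ be right and left kernel vectors of $M^{(l)}\bmod2$. If one of them is constant on the primes of $n$, then it is constant on all odd primes of $n_l$, by the linear independence of the symbols defining the classes. It then vanishes by Step 1 of Lemma 5. Moreover,
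$$L\bar a_1\sim0,\qquad L\bar b_1\sim e\bar b_1,\qquad L\bar a_2\sim f\bar a_2,\qquad L\bar b_2\sim(e+f)\bar b_2.$$
So these four vectors and $\mathbf 1$ span a stable subspace.

Suppose that their sum is constant. Then $e(\bar b_1+\bar b_2)+f(\bar a_2+\bar b_2)\sim0$. By Lemma 4, all four vectors agree modulo constants. It follows that $e\bar b_1\sim L\bar a_1\sim0$, so all four are constant, and hence zero. As in Lemma 5, for almost all $n$ the tuple $(A^{(1)}_i,B^{(1)}_i,A^{(2)}_i,B^{(2)}_i)$ takes every value $\gg r$ times on each of $\Lambda_1,\Lambda_2$.

Now consider a character with phase $\langle C^{(1)},S^{(1)}\rangle+\langle C^{(2)},S^{(2)}\rangle$ modulo $2^k$, where $k\geq2$ and some $C^{(l)}$ is not even. Choose $m=k+1$ positions as in Case 1 for $A^{(l)},B^{(l)},C^{(l)}$; the conditions on $B'$ are not needed. Require also that the other matrix $B^{(3-l)}$ vanishes at all $m$ positions.

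Each $M^{(l)}$ decomposes as in (12), so (7) gives (13) on every cell. The same summation shows that the character sum is $o(x)$. As in Section 7, given their ranks, the two groups are asymptotically independent, each with law $\mu_0$ conditioned on its rank.

By [XZ, Theorem 1.1], the ranks have limiting law $\pi_0\otimes\pi_0$ in this family. Hence the groups have limiting law $\mu_0\otimes\mu_0$. ∎
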